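# A short proof that the bi-invariant metric on $G_2$ is unstable under the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall proved that the bi-invariant Einstein metric on $G_2$ is dynamically unstable by combining Kröncke's third-variation criterion with a computer evaluation of a Weyl integral. We give a proof that needs neither. The integral is positive because $G_2$ preserves a 3-form. The third variation is replaced by a direct lower bound for Perelman's entropy, whose leading term comes from the expansion
$$2(1+x)\log(1+x)+1-\frac1{1+x}=3x+\frac23x^3+O(x^4).$$

## 1. Introduction

All manifolds are closed and connected, all metrics are smooth, and $\Delta=\operatorname{div}\nabla$.

As in [Ha], an Einstein metric $g$ is *dynamically stable* if the following holds. For every $k\ge3$ and every $C^k$-neighbourhood $U$ of $g$, the volume-normalised Ricci flow from any metric sufficiently $C^{k+2}$-close to $g$ exists for all time and converges, modulo diffeomorphisms, to an Einstein metric in $U$. Otherwise $g$ is *dynamically unstable*. These notions do not depend on the scale of $g$. Below, convergence may be taken in $C^2$ or in any stronger topology.

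We prove Hall's theorem in the following form.

**Theorem.** *Let $g$ be the bi-invariant metric on $G_2\subset SO(7)$, let $\chi(x)=\operatorname{tr}x$, and put $g_s=(1+s\chi)g$.*

*(a) There are $k\geq 3$ and a $C^k$-neighbourhood $U$ of $g$ such that, for all small $s>0$, the normalised Ricci flow from $g_s$ does not converge modulo diffeomorphisms to an Einstein metric in $U$. In particular, $g$ is dynamically unstable.*

*(b) The metric $g$ is not a local maximum of Perelman's entropy $\nu$, even in the $C^\infty$ topology.*

Part (a) is instability as defined in [Ha]. Part (b) gives the formulation in terms of ancient solutions, as explained at the end of Section 4.

### Previous work

Cao and He [CH] showed that $G_2$ is neutrally linearly stable, so the second variation of $\nu$ does not decide the question.

Kröncke [K2, Theorem 1.7] proved that a metric with $\operatorname{Ric}=\Lambda g$, $\Lambda>0$, in dimension at least 3 is unstable if some function satisfies $\Delta\varphi=-2\Lambda\varphi$ and $\int\varphi^3\ne0$. Knopf and Šešum [KS] gave an independent derivation, written for $\mathbb{CP}^N$. Both arguments differentiate $\nu$ three times. They rely on the existence, uniqueness and smooth dependence of the minimisers defining $\nu$ (see [K1, Lemma 4.1]).

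Hall [Ha] verified Kröncke's hypothesis on $G_2$ using Freudenthal's formula, a Schur-polynomial character formula, the Weyl integration formula and a Maple computation. His is the only earlier proof known to me.

### What is new

The result is Hall's. The contribution here is a simplification of both halves of its proof.

1. Section 2 verifies the hypothesis on $G_2$ without evaluating any integral. If one quotes Kröncke's criterion, as Hall does, **Section 2 is the entire proof of instability**.
2. Sections 3 and 4 remove the need to quote the criterion. They bound the entropy from below directly, with no minimisers, no Euler–Lagrange equation and no variation formula for $\nu$. Every computation is with scalar functions.

Part (a) uses no result of [Ha], [CH], [K1], [K2] or [KS]. Its external inputs are the textbook description of $G_2$, two classical inequalities, and three standard facts about the Ricci flow and Einstein metrics. Each is stated where it is used.

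Several ingredients are borrowed. That moments of a character count invariant tensors is classical, and the counts for $G_2$ are well known (OEIS A059710). Invariant theory was used in [HMW] to show that Kröncke's integral vanishes on certain Hermitian symmetric spaces. The path $(1+s\varphi)g$, the first-order part of our weight $f$, and the cubic coefficient in Lemma 2 appear in [KS]. The exact weight is the change between the "string frame" and the "Einstein frame" familiar from physics. The comparison of entropies in Section 3 is due to Holley and Stroock [HS].

## 2. The trace function on $G_2$

We use the standard description of $G_2$ [FH, Lecture 22]. It is a 14-dimensional compact connected simple subgroup of $SO(7)$, it acts irreducibly on $\mathbb C^7$, and it preserves a non-zero 3-form. The weights of $\mathbb C^7$ are $0,\pm\theta_1,\pm\theta_2,\pm\theta_3$, where $\theta_1+\theta_2+\theta_3=0$. The roots are $\pm\theta_i$ and $\theta_i-\theta_j$ for $i\ne j$.

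**Lemma 1.** *Scale the bi-invariant metric so that $\operatorname{Ric}=g/2$, and let $m$ be the Haar probability measure. Then $\Delta\chi=-\chi$ and $\int\chi^3\,dm\ge1$.*

*Proof.* Let $B$ be the Killing form. For $X$ tangent to a maximal torus,
$$-B(X,X)=2\sum_i\theta_i^2+\sum_{i\ne j}(\theta_i-\theta_j)^2=8\sum_i\theta_i^2=-4\operatorname{tr}X^2 .$$
By conjugation, $B(X,X)=4\operatorname{tr}X^2$ for all $X\in\mathfrak g_2$. A bi-invariant metric has $\operatorname{Ric}=-B/4$, so $g(X,X)=-2\operatorname{tr}X^2$.

Let $X_1,\dots,X_{14}$ be an orthonormal basis of $\mathfrak g_2$. The Casimir matrix $\sum X_i^2$ is scalar by Schur's lemma. Its trace is $-14/2=-7$, so it equals $-I$. Hence
$$\Delta\chi(x)=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}\operatorname{tr}(xe^{tX_i})=\operatorname{tr}\Big(x\sum_iX_i^2\Big)=-\chi(x).$$

Finally, $\int\chi^3\,dm$ is the trace of $\int x\otimes x\otimes x\,dm(x)$, which is the projection onto the invariant tensors in $(\mathbb R^7)^{\otimes3}$. The 3-form is such a tensor, so the trace is at least 1. ∎

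## 3. A direct lower bound for the entropy

In this section and the next, $(M^n,g)$ has dimension $n\ge3$ and volume $V$, and $dm=dV_g/V$. We assume only that
$$\operatorname{Ric}=\tfrac12g,\qquad \Delta\varphi=-\varphi,\qquad \kappa:=\frac{n-2}{6}\int\varphi^3\,dm>0,$$
and we put $g_s=(1+s\varphi)g$. Note that $\int\varphi\,dm=0$. By Lemma 1, the assumptions hold on $G_2$ with $\varphi=\chi$ and $\kappa\ge2$.

For a metric $h$ with scalar curvature $R_h$, a number $\tau>0$, and a smooth $u>0$ with $\int u^2\,dV_h=1$, set
$$W(h,u,\tau)=\int\Big[\tau\big(4|\nabla u|_h^2+R_hu^2\big)-u^2\log u^2\Big]dV_h-\frac n2(1+\log\tau),$$
$$\mu(h,\tau)=\inf_uW(h,u,\tau),\qquad \nu(h)=\inf_{\tau>0}\mu(h,\tau).$$
These are Perelman's functionals [P, §3.1], up to an additive constant depending only on $n$.

For a probability measure $p$ and a function $F>0$, write
$$\operatorname{Ent}_p(F)=\int F\log\frac{F}{\int F\,dp}\,dp=\min_{b>0}\int\Big(F\log\frac Fb-F+b\Big)dp. \tag{1}$$
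We use two classical inequalities.

* **The logarithmic Sobolev inequality** ([BE]; [BGL, Theorem 5.7.4]). If $\operatorname{Ric}\ge Kg$ with $K>0$, then $\operatorname{Ent}_m(w^2)\le\frac{2(n-1)}{nK}\int|\nabla w|^2dm$ for all smooth $w$. For us the constant is $4(1-\frac1n)$.
* **Pinsker's inequality** [BGL, §5.2]. If $\int F\,dp=1$, then $\operatorname{Ent}_p(F)\ge\frac12\big(\int|F-1|\,dp\big)^2$.

Fix $t_0$ with $1-\frac1n<t_0<1$.

**Lemma 2.** *There is a constant $C$ such that, for all small $s>0$ and all $\tau\ge t_0$,*
$$\mu(g_s,\tau)\ge\log V+\kappa s^3-Cs^4 .$$

*Proof.* All constants, including those in $O(\cdot)$, depend only on $g$, $\varphi$ and $t_0$. Norms and Laplacians without a subscript refer to $g$. Put
$$\rho=1+s\varphi,\qquad \ell=\log\rho,\qquad f=\tfrac{n-2}2\,\ell,\qquad dm_s=\rho\,dm=V^{-1}e^{-f}dV_{g_s}.$$
Then $m_s$ is a probability measure. Also put
$$Q=R_{g_s}+2\Delta_{g_s}f-|\nabla f|^2_{g_s},\qquad P=Q+f-\tfrac n2 .$$

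**Step 1: the cubic term.** The usual formulas for a conformal change read
$$\rho R_{g_s}=\tfrac n2-(n-1)\Delta\ell-\tfrac{(n-1)(n-2)}4|\nabla\ell|^2,\qquad \rho\,\Delta_{g_s}f=\Delta f+|\nabla f|^2 .$$
They give
$$\rho Q=\tfrac n2-\Delta\ell-\tfrac{n-2}4|\nabla\ell|^2. \tag{2}$$
The right side is $\frac n2+s\varphi+O(s^2)$. Thus $Q=\frac n2-\frac{n-2}2s\varphi+O(s^2)$, and so
$$P=O(s^2). \tag{3}$$

Since $\Delta\rho=1-\rho$, integration by parts gives
$$\int|\nabla\ell|^2dm=\int\rho^{-1}\Delta\rho\,dm=\int(\rho^{-1}-1)\,dm.$$
Now integrate (2) and expand in $s$:
$$\begin{aligned}
\int P\,dm_s&=\frac{n-2}4\int\big(2\rho\log\rho+1-\rho^{-1}\big)\,dm\\
&=\frac{n-2}4\int\Big(3s\varphi+\frac23s^3\varphi^3\Big)dm+O(s^4)=\kappa s^3+O(s^4).
\end{aligned}\tag{4}$$

**Step 2: an identity for $W$.** Write an arbitrary test function for $g_s$ as $u=V^{-1/2}e^{-f/2}w$, so that $\int w^2dm_s=1$. Expanding $|\nabla u|^2_{g_s}$ and integrating the cross term by parts gives
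$$\int\big(4|\nabla u|_{g_s}^2+R_{g_s}u^2\big)dV_{g_s}=\int\big(4|\nabla w|^2_{g_s}+Qw^2\big)dm_s .$$
Moreover, $|\nabla w|_{g_s}^2dm_s=|\nabla w|^2dm$ and $-\log u^2=\log V+f-\log w^2$. Setting
$$a=\int(Q-\tfrac n2)w^2dm_s=\int(P-f)w^2dm_s,$$
we obtain $W(g_s,u,\tau)=\log V+\mathrm{I}+\mathrm{II}+\mathrm{III}$, where
$$\begin{aligned}
\mathrm I&=\int Pw^2dm_s,\\
\mathrm{II}&=4\tau\int|\nabla w|^2dm-\operatorname{Ent}_{m_s}(w^2),\\
\mathrm{III}&=(\tau-1)a+\tfrac n2(\tau-1-\log\tau).
\end{aligned}$$

**Step 3: estimating the three terms.** Let $\delta=\int|w^2-1|\,dm_s$, so that $\delta\le2$. By (3) and (4),
$$\mathrm I\ge\int P\,dm_s-\delta\max|P|\ge\kappa s^3-C(s^4+s^2\delta).$$

The last integrand in (1) is non-negative, so $\operatorname{Ent}_{m_s}\le(\max\rho)\operatorname{Ent}_m$. Choose $\varepsilon>0$ such that $(1+2\varepsilon)(1-\frac1n)\max\rho\le t_0$ for all small $s$. The logarithmic Sobolev inequality then gives $(1+2\varepsilon)\operatorname{Ent}_{m_s}(w^2)\le4t_0\int|\nabla w|^2dm$. Since $\tau\ge t_0$, Pinsker's inequality yields
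$$\mathrm{II}\ge2\varepsilon\operatorname{Ent}_{m_s}(w^2)\ge\varepsilon\delta^2 .$$

We have $f=O(s)$, and $\int f\,dm_s=O(s^2)$ because $\int\varphi\,dm=0$. Together with (3), this gives $|a|\le C(s^2+s\delta)$. In particular $a$ is small. The minimum of $\mathrm{III}$ over all $\tau>0$ occurs at $\tau=(1+2a/n)^{-1}$, so
$$\mathrm{III}\ge\tfrac n2\log\big(1+\tfrac{2a}n\big)-a\ge-a^2\ge-C(s^4+s^2\delta).$$

Adding the three estimates and enlarging $C$, we get
$$W(g_s,u,\tau)\ge\log V+\kappa s^3-Cs^4+\big(\varepsilon\delta^2-Cs^2\delta\big).$$
The last bracket is at least $-C^2s^4/(4\varepsilon)$, which proves the lemma. ∎

## 4. Proof of the Theorem

For a metric $h$ whose average scalar curvature $r_h$ is positive, put
$$S(h)=\log\operatorname{Vol}(h)+\frac n2\log\frac{2r_h}{n}.$$
Both $S$ and $\nu$ are invariant under scaling and diffeomorphisms. The functional $S$ is continuous in $C^2$, and $S(g)=\log V$. Testing $W$ with a constant $u$ and $\tau=n/(2r_h)$ gives
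$$\nu(h)\le S(h). \tag{5}$$

We use three standard facts.

* **Monotonicity** [P, §3.1]. If $\partial_th=-2\operatorname{Ric}(h)$ on $[0,t]$, then $\mu(h(t),\sigma)\ge\mu(h(0),\sigma+t)$ for every $\sigma>0$.
* **Continuous dependence** (see [BGI]). If a Ricci flow exists on $[0,t_0]$, so does the flow from every sufficiently close initial metric. The metric at time $t_0$ depends continuously on the initial metric in the $C^\infty$ topology.
* **Local constancy of the Einstein constant** (Koiso; see [B, 12.49–12.52]). Scalar curvature is locally constant, in the $C^\infty$ topology, on the set of unit-volume Einstein metrics on $M$.

Let $g_s(t)$ be the unnormalised Ricci flow from $g_s$. For $s=0$ it is $(1-t)g$. Since $t_0<1$, the flow $g_s(t)$ exists on $[0,t_0]$ for small $s$, and $g_s(t_0)\to(1-t_0)g$ smoothly as $s\to0$.

For small $s>0$ and every $t\ge t_0$ at which the flow exists, monotonicity and Lemma 2 give
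$$\nu(g_s(t))\ge\inf_{\sigma>0}\mu(g_s,\sigma+t)\ge S(g)+\tfrac12\kappa s^3. \tag{6}$$

*Proof of (a).* Every $C^\infty$-neighbourhood of $g$ contains a $C^k$-neighbourhood for some $k\ge3$. By the third fact, we can therefore choose a $C^k$-neighbourhood $U$ in which every Einstein metric $h$ has $r_h>0$ and $S(h)=S(g)$.

Suppose that the normalised flow from $g_s$ converges modulo diffeomorphisms to such an $h$. This flow is obtained from $g_s(t)$ by rescaling and reparametrising time, and $[0,t_0]$ corresponds to a bounded interval of normalised time. Hence (5) and (6) apply at all late times. In the limit they give
$$S(h)\ge S(g)+\tfrac12\kappa s^3>S(g),$$
a contradiction. Since $g_s\to g$ smoothly as $s\to0$, the metric $g$ is dynamically unstable. ∎

*Proof of (b).* The metrics $h_s=g_s(t_0)/(1-t_0)$ converge smoothly to $g$. By (5) and (6), $\nu(h_s)>S(g)\ge\nu(g)$ for small $s>0$. ∎

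**Ancient solutions.** In [K1], [K2] and [HMW], "dynamically unstable" means that some non-trivial normalised Ricci flow on $(-\infty,0]$ converges to $g$ modulo diffeomorphisms as $t\to-\infty$. By [K1, Theorem 1.3], such a flow exists for every compact shrinking Ricci soliton that is not a local maximum of $\nu$. Part (b) therefore gives this formulation too. This last general implication is the one on which the earlier proofs also rely. We do not reprove it, and it is not used in the proof of the Theorem.
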